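\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The rigged-path formula for Virasoro characters]
{A short proof of the rigged-path formula\\ for Virasoro characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Jimbo, Miwa, Mukhin and Takeyama proved that the characters
$\chi_{r,1}$ of the $(p,p')$ Virasoro minimal models are generating functions
of admissible rigged paths. We give a short direct proof. Removing the first
step of a path gives two three-term recurrences. One explicit finite sum solves
both, and the Durfee rectangle identity turns this sum into the character.
The argument is uniform in $(p,p')$ and also gives a path formula for every
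$\chi_{r,s}$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The theorem}
Fix coprime integers $3\le p<p'$ and an integer $1\le r\le p-1$. Put
\[
t=\frac{p'}{p},\qquad
\Delta_{j,s}=\frac{(jt-s)^2-(t-1)^2}{4t},\qquad
\Delta_j=\Delta_{j,1},\qquad
(q)_n=\prod_{i=1}^n(1-q^i).
\]
For $1\le s\le p'-1$, let $\chi_{r,s}(q)=\operatorname{tr}q^{L_0}$ be the
character of the irreducible Virasoro module with central charge $13-6(t+1/t)$
and highest weight $\Delta_{r,s}$.

We recall the definitions of \cite{FJMMT2}. Set $w(b,b\pm1,b\pm2)=t/2$ and
\begin{align*}
w(b,b+1,b)&=2-t/2+\lfloor bt\rfloor-bt &&(2\le b\le p-2),\\
w(b,b-1,b)&=1-t/2-\lfloor bt\rfloor+bt &&(2\le b\le p-2),\\
w(1,2,1)&=w(p-1,p-2,p-1)=3-3t/2 .
\end{align*}
An \emph{admissible rigged path} $P$ of length $L\ge0$ consists of heights
$r_0,\dots,r_L\in\{1,\dots,p-1\}$, with $r_0=1$ and $r_{i+1}-r_i=\pm1$, and of
integers $\sigma_0,\dots,\sigma_{L-1}\ge0$ such that
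\begin{equation}\label{eq:adm}
\sigma_i+\sigma_{i+1}\ge 1-w(b,b+1,b)-w(b+1,b,b+1)
\end{equation}
whenever $1\le i\le L-2$ and $r_{i-1},r_i,r_{i+1},r_{i+2}\in\{b,b+1\}$.
Its degree is $\deg P=n_1+\dots+n_L$, where
\[
n_1=\Delta_2+\sigma_0,\qquad n_{i+1}=n_i+w(r_{i+1},r_i,r_{i-1})+\sigma_i .
\]
Let $C_{L,r}$ be the set of admissible rigged paths of length $L$ with $r_L=r$.
The main theorem of \cite{FJMMT2} is the following.

\begin{thm}[Feigin, Jimbo, Miwa, Mukhin, Takeyama]\label{thm:main}
For all $p,p',r$ as above,
\[
\sum_{L\ge0}\ \sum_{P\in C_{L,r}}q^{\deg P}=\chi_{r,1}(q).
\]
\end{thm}

\subsection{Previous work}
The only proof for general $(p,p')$ that I know is the original one in
\cite{FJMMT2}. It is an induction on $\lfloor t\rfloor$ and has three parts.
The base case $1<t<2$ comes from the earlier paper \cite{FJMMT1}.
Next, a multiple-sum formula for $\chi_{r,1}$ is derived from the $q$-Gauss sum,
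and gives a recurrence from $t-1$ to $t$. Finally, the paths are shown to obey
the same recurrence by a bijection. This bijection locates blocks of particles
in a path and moves the particles. It rests on a series of lemmas about the
moves, most of whose proofs are case checks left to the reader.

For $p=3$, Jacob and Mathieu \cite{JM} studied the same difference conditions,
for a range of values of $s$. They obtained the generating functions from
results of Feigin, Jimbo and Miwa \cite{FJM}.

\subsection{What is new}
We give a new proof of Theorem~\ref{thm:main}, in full generality, which needs
none of the three parts above. The pair $(p,p')$ stays fixed, and the only
combinatorial operation is deleting the first step of a path. We show directly
that
\begin{equation}\label{eq:refined}
\sum_{P\in C_{L,r}}q^{\deg P}
=\sum_{\substack{u,d\ge0\\ u+d=L}}
\eps(1+u-d)\,\frac{q^{\Delta_{1+u-d}+ud}}{(q)_u(q)_d},
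\end{equation}
where $\eps(j)=\pm1$ if $j\equiv\pm r\pmod{2p}$ and $\eps(j)=0$ otherwise.
The right side is the expression used in \cite[\S3.1]{FJMMT2} for $1<t<2$.
So that expression counts the paths, unchanged, for every $t>1$.
The same proof gives a path formula for every $\chi_{r,s}$
(Corollary~\ref{cor:alls}). We do not address the conjecture in \cite{FJMMT2}
that the monomials labelled by the paths form a basis.

The general strategy is classical: refine the count by initial conditions, find
recurrences, and solve them by an alternating sum that vanishes on the boundary.
See \cite[Ch.~7]{A}, \cite{ABF} and \cite{B}, and see \cite{FoJM} for
recurrences for jagged partitions. An initial condition on the second step, like
the one below, occurs for $p=3$ in \cite{JM}. The new ingredient is
Lemma~\ref{lem:F}, which shows that a two-parameter family of initial conditions
is closed under deleting the first step.

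\subsection{The two standard facts used}
As in \cite{FJMMT2}, the characters enter through Rocha-Caridi's formula
\cite{RC},
\begin{equation}\label{eq:RC}
\chi_{r,s}(q)=\frac1{(q)_\infty}\sum_{j\in\Z}\eps(j)\,q^{\Delta_{j,s}} .
\end{equation}
Here $\Delta_{j,s}-\Delta_{r,s}\in\Z$ whenever $\eps(j)\ne0$.
The other fact is the Durfee rectangle identity
\begin{equation}\label{eq:Durfee}
\sum_{\substack{u,d\ge0\\ u-d=e}}\frac{q^{ud}}{(q)_u(q)_d}=\frac1{(q)_\infty}
\qquad(e\in\Z).
\end{equation}
To see it, assume $e\ge0$ by symmetry, and remove from a partition the largest
rectangle with $d$ rows and $u=d+e$ columns. To its right remains an arbitrary
partition with at most $d$ parts, and below it an arbitrary partition with parts
at most $u$.

\section{Proof of Theorem \ref{thm:main}}

\subsection*{Step 1. Paths as words}
Define
\[
c_0=0,\quad c_1=1,\quad c_b=\lfloor bt\rfloor\ \ (2\le b\le p-2),\quad
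c_{p-1}=p'-2,\quad c_p=p'-1 .
\]
Since $t>1$, we have $2t>2$ and $(p-2)t<p'-2$; also $p'\ge4$. Hence
\begin{equation}\label{eq:incr}
c_0<c_1<\dots<c_p .
\end{equation}
The formulas $w(b,b+1,b)=2-t/2+c_b-bt$ and $w(b,b-1,b)=1-t/2-c_b+bt$ now cover
the boundary weights too.

Give the $i$th step of a path the label $k_i=n_i-\Delta_{r_i}+\Delta_{r_{i-1}}$.
Write this step as $U_{k_i}$ if it goes up and as $D_{k_i}$ if it goes down.
The path becomes a word, read from left to right. Since $\Delta_1=0$, for
$P\in C_{L,r}$ we have
\begin{gather*}
\deg P=\Delta_r+k_1+\dots+k_L,\qquad k_1=\sigma_0,\\
k_{i+1}-k_i-\sigma_i
=w(r_{i+1},r_i,r_{i-1})-(\Delta_{r_{i+1}}-2\Delta_{r_i}+\Delta_{r_{i-1}}).
\end{gather*}
Put $b=r_{i-1}$ and use $\Delta_{j+1}-\Delta_j=(2j+1)t/4-1/2$. The bracket is
$t/2$ if steps $i$ and $i+1$ are $UU$ or $DD$, it is $1-bt-t/2$ for $UD$, and it
is $bt-t/2-1$ for $DU$. So $k_{i+1}-k_i-\sigma_i$ equals $0$, $c_b+1$ and
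$2-c_b$ respectively. In particular, for fixed heights the map
$(\sigma_i)\mapsto(k_i)$ is a bijection of $\Z^L$.

Condition \eqref{eq:adm} applies exactly when steps $i,i+1,i+2$ are $UDU$ or
$DUD$. It says $n_{i+2}-n_i\ge1$, that is, $k_{i+2}-k_i\ge1$.

Accordingly, consider words in the letters $U_k,D_k$ $(k\in\Z)$ with any given
starting height. Call such a word \emph{legal} if all its heights lie in
$\{1,\dots,p-1\}$ and consecutive letters obey the following rules, in which $b$
is the height just before the letters shown:
\[
\begin{array}{ll@{\qquad\qquad}ll}
U_kU_l:& l\ge k, & D_kD_l:& l\ge k,\\
U_kD_l:& l\ge k+c_b+1, & D_kU_l:& l\ge k-c_b+2,\\
U_kD_lU_m:& m\ge k+1, & D_kU_lD_m:& m\ge k+1 .
\end{array}
\]
We have identified $C_{L,r}$ with the set of legal words of length $L$ from
height $1$ to height $r$ whose first label, if there is one, is nonnegative.

\subsection*{Step 2. Deleting the first letter}
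For $x,y\in\Z$, let $W_L(a;x,y)$ be the set of legal words of length $L$ from
height $a$ to height $r$ that satisfy four \emph{initial conditions}:
\[
\begin{array}{ll@{\qquad}ll}
k\ge x&\text{if the word begins }U_k,& l\ge y+1&\text{if it begins }U_kD_l,\\
k\ge y&\text{if the word begins }D_k,& l\ge x+1&\text{if it begins }D_kU_l.
\end{array}
\]
This set is empty for $a=0$ and $a=p$. Write $|\omega|$ for the sum of the
labels of a word $\omega$, and put
\[
F_L(a;x,y)=\sum_{\omega\in W_L(a;x,y)}q^{|\omega|}.
\]
Labels drop by less than $p'$ from one letter to the next, so they are all at
least $\min(x,y)-Lp'$. Thus $F_L(a;x,y)$ is a formal Laurent series, and for
fixed $L\ge1$ it tends to $0$ coefficientwise as $x,y\to\infty$.

A legal word from height $1$ cannot begin with a $D$. If it begins $U_kD_l$ with
$k\ge0$, then $l\ge2$. So $C_{L,r}=W_L(1;0,0)$, and
\begin{equation}\label{eq:CF}
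\sum_{P\in C_{L,r}}q^{\deg P}=q^{\Delta_r}F_L(1;0,0).
\end{equation}

\begin{lem}\label{lem:F}
Let $L\ge1$ and $1\le a\le p-1$. If $c_a\le y-x<c_{a+1}$, then
\begin{equation}\label{eq:U}
F_L(a;x,y)=F_L(a;x+1,y)+q^xF_{L-1}(a+1;x,y+1).\tag{U}
\end{equation}
If $c_{a-1}\le y-x<c_a$, then
\begin{equation}\label{eq:D}
F_L(a;x,y)=F_L(a;x,y+1)+q^yF_{L-1}(a-1;x+1,y).\tag{D}
\end{equation}
\end{lem}

\begin{proof}
\eqref{eq:U}. A word of $W_L(a;x,y)$ that begins $D_kU_l$ has
$l\ge y-c_a+2\ge x+2$. Hence the words not beginning with $U_x$ form exactly
$W_L(a;x+1,y)$. If $a=p-1$, there are no other words and we are done.
If $a<p-1$, then $U_x\omega\in W_L(a;x,y)$ if and only if $\omega$ is a legal
word of length $L-1$ from $a+1$ to $r$ and
\[
\begin{array}{ll}
k\ge x&\text{if $\omega$ begins }U_k,\\
k\ge\max(y+1,\,x+c_a+1)=y+1&\text{if $\omega$ begins }D_k,\\
l\ge x+1&\text{if $\omega$ begins }D_kU_l.
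\end{array}
\]
These are three of the four initial conditions for $W_{L-1}(a+1;x,y+1)$. They
imply the fourth: if $\omega$ begins $U_kD_l$, then
$l\ge x+c_{a+1}+1\ge y+2$.

\eqref{eq:D}. This is the mirror image. A word of $W_L(a;x,y)$ that begins
$U_kD_l$ has $l\ge x+c_a+1\ge y+2$. Hence the words not beginning with $D_y$
form exactly $W_L(a;x,y+1)$. If $a=1$, we are done. If $a>1$, then
$D_y\omega\in W_L(a;x,y)$ if and only if $\omega$ is a legal word of length
$L-1$ from $a-1$ to $r$ and
\[
\begin{array}{ll}
k\ge y&\text{if $\omega$ begins }D_k,\\
k\ge\max(x+1,\,y-c_a+2)=x+1&\text{if $\omega$ begins }U_k,\\
l\ge y+1&\text{if $\omega$ begins }U_kD_l.
\end{array}
\]
These are three of the four initial conditions for $W_{L-1}(a-1;x+1,y)$. They
imply the fourth: if $\omega$ begins $D_kU_l$, then
$l\ge y-c_{a-1}+2\ge x+2$.
\end{proof}

\subsection*{Step 3. Solving the recurrences}
For $a,x,y\in\Z$ and $L\ge0$, put
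\[
G_L(a;x,y)=\sum_{\substack{u,d\ge0\\u+d=L}}
\eps(a+u-d)\,q^{\Delta_{a+u-d}-\Delta_r}\,\frac{q^{ud+xu+yd}}{(q)_u(q)_d}.
\]

\begin{lem}\label{lem:G}
The series $G_L$ satisfy \eqref{eq:U} and \eqref{eq:D} for all $a,x,y$ and all
$L\ge1$. Moreover, for all $L\ge0$ we have $G_L(a;x,y)=0$ if $a\in\{0,p\}$ and
$y-x=at-1$.
\end{lem}

\begin{proof}
In $G_L(a;x,y)-G_L(a;x+1,y)$, the $(u,d)$ term acquires the factor $1-q^u$.
This kills the term with $u=0$ and turns $(q)_u$ into $(q)_{u-1}$ in the others.
Replacing $u$ by $u+1$ gives $q^xG_{L-1}(a+1;x,y+1)$, which is \eqref{eq:U}.
The same computation with $1-q^d$ gives \eqref{eq:D}.

We have $\Delta_{a+e}-\Delta_{a-e}=e(at-1)$. So if $y-x=at-1$, then
$\Delta_{a+u-d}+xu+yd$ is symmetric in $u$ and $d$. The function $\eps$ is odd
and $2p$-periodic, so $\eps(a+e)=-\eps(a-e)$ for $a\in\{0,p\}$. Exchanging $u$
and $d$ therefore gives $G_L(a;x,y)=-G_L(a;x,y)$.
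\end{proof}

Call a triple $(a;x,y)$ \emph{good} if $1\le a\le p-1$ and
$c_{a-1}\le y-x<c_{a+1}$.

\begin{prop}\label{prop:FG}
$F_L(a;x,y)=G_L(a;x,y)$ for all $L\ge0$ and all good triples.
\end{prop}

\begin{proof}
We use induction on $L$. For $L=0$, both sides equal $\delta_{a,r}$.
Let $L\ge1$, put $E=F_L-G_L$, and let $(a;x,y)$ be good.

Suppose $y-x\ge c_a$. By \eqref{eq:incr}, the triple $(a;x+1,y)$ is good, and so
is $(a+1;x,y+1)$ unless $a=p-1$. If $a=p-1$, then $(y+1)-x=p'-1$, so $F_{L-1}$
and $G_{L-1}$ both vanish at $(a+1;x,y+1)$. In either case they agree there, and
\eqref{eq:U} gives $E(a;x,y)=E(a;x+1,y)$.

Suppose $y-x<c_a$. By \eqref{eq:incr}, the triple $(a;x,y+1)$ is good, and so is
$(a-1;x+1,y)$ unless $a=1$. If $a=1$, then $y-(x+1)=-1$, so $F_{L-1}$ and
$G_{L-1}$ both vanish at $(a-1;x+1,y)$. Now \eqref{eq:D} gives
$E(a;x,y)=E(a;x,y+1)$.

So we can increase $x+y$ indefinitely, through good triples, without changing
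$E$. Since $y-x$ stays bounded, both $x$ and $y$ tend to infinity. Then $F_L$
and $G_L$ tend to $0$ coefficientwise. Hence $E(a;x,y)=0$.
\end{proof}

\subsection*{Step 4. Summing over the length}
The triple $(1;0,0)$ is good, so \eqref{eq:CF} and Proposition~\ref{prop:FG}
give \eqref{eq:refined}. Sum over $L$ and group the terms by $j=1+u-d$. This is
allowed because $\Delta_{1+u-d}+ud\to\infty$ as $u+d\to\infty$.
By \eqref{eq:Durfee} and \eqref{eq:RC},
\[
\sum_{L\ge0}\ \sum_{P\in C_{L,r}}q^{\deg P}
=\sum_{j\in\Z}\eps(j)q^{\Delta_j}
\sum_{\substack{u,d\ge0\\u-d=j-1}}\frac{q^{ud}}{(q)_u(q)_d}
=\frac1{(q)_\infty}\sum_{j\in\Z}\eps(j)q^{\Delta_j}
=\chi_{r,1}(q).
\]
This proves Theorem~\ref{thm:main}.\qed

\section{A by-product: all the characters}

Lemmas \ref{lem:F} and \ref{lem:G} and Proposition~\ref{prop:FG} never use the
values $c_b=\lfloor bt\rfloor$. They use only \eqref{eq:incr} and the values of
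$c_0,c_1,c_{p-1},c_p$. Also, we have so far evaluated at only one good triple.
The others give the remaining characters.

\begin{cor}\label{cor:alls}
Define legal words using any integers $c_0<c_1<\dots<c_p$ with $c_0=0$, $c_1=1$,
$c_{p-1}=p'-2$ and $c_p=p'-1$. Let $1\le s\le p'-1$, and choose $1\le a\le p-1$
with $c_{a-1}<s\le c_{a+1}$, as is always possible. Then
\[
\chi_{r,s}(q)=q^{\Delta_{r,s}}\sum_{L\ge0}\ \sum_{\omega\in W_L(a;0,s-1)}
q^{|\omega|-(s-1)N(\omega)},
\]
where $N(\omega)$ is the number of down steps of $\omega$.
\end{cor}

\begin{proof}
The triple $(a;0,s-1)$ is good, and $N(\omega)=(L+a-r)/2$. Also
\[
\Delta_{j,s}-\Delta_{r,s}=\Delta_j-\Delta_r-(s-1)(j-r)/2 .
\]
By Proposition~\ref{prop:FG}, the words of length $L$ therefore contribute
\[
q^{\Delta_{r,s}-(s-1)(L+a-r)/2}\,G_L(a;0,s-1)
=\sum_{\substack{u,d\ge0\\u+d=L}}
\eps(a+u-d)\,\frac{q^{\Delta_{a+u-d,s}+ud}}{(q)_u(q)_d}.
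\]
Sum over $L$ as in Step 4.
\end{proof}

Formulas of this kind with $s\neq1$ were known for $1<t<2$ \cite{FJMMT1}, and
for $p=3$ with $s$ in a restricted range \cite{JM}. I have not seen the general
statement elsewhere.

\end{document}
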